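\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\breve\sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{keylemma}[thm]{Key Lemma}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
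\newtheorem{exam}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Vector bundles and coadjoint orbits]
{Vector bundles for matrix algebras converging to coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 22E46, 58B34, 81R30}
\keywords{Quantum Gromov--Hausdorff distance, coadjoint orbit, vector bundles,
projective modules, Berezin symbols}

\begin{document}

\begin{abstract}
An integral coadjoint orbit of a compact semisimple Lie group is a limit of
matrix algebras, and one wants to know which projective modules over these
algebras go with which vector bundles over the orbit. Rieffel gave a metric
criterion for this and verified it for the monopole bundles on the 2-sphere.

We establish the correspondence for every such orbit and every vector bundle,
in both directions and uniformly in the size of the projections, and we
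identify the resulting modules. For the Riemannian length function the
correspondence with the $n$-th algebra holds up to Lipschitz constants of order
$\sqrt n$, and this order is optimal. We also find the exact asymptotic length
of the matricial bridges, once the matrix size exceeds the complex dimension of
the orbit. For the unit sphere it is $2/\sqrt n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Physicists often replace the sphere, or another coadjoint orbit $X$ of a
compact semisimple Lie group $G$, by the algebras
$\cB^{n\la}=\cL(\cH^{n\la})$ of operators on the irreducible representations
with highest weights $n\la$. Rieffel proved that these algebras converge to
$\cA=C(X)$ as quantum metric spaces \cite{R04}. He later showed \cite{R16} that
the natural bridges $\Pi^{n\la}_d$ from $M_d(\cA)$ to $M_d(\cB^{n\la})$, in the
sense of Latr\'emoli\`ere \cite{Lat}, have lengths tending to $0$ for each
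fixed $d$.

In \cite{R18}, building on \cite{R10}, he used these bridges to say when a
projection in $M_d(\cA)$ corresponds to one in $M_d(\cB^{n\la})$. The main
result there, theorem 12.1, concerns $G=SU(2)$. It states that the line bundle
of charge $k$ corresponds to the module $\cL(\cH^n,\cH^{n+k})$ once $n$ exceeds
some $N_k$. Three matters are explicitly left open in that paper: general
coadjoint orbits (sections 1 and 11), existence theorems for corresponding
projections (section 5), and a factor $d$ in the estimates, which interferes
with direct sums (section 13). We settle all three for the bridges
$\Pi^{n\la}_d$, and we find the optimal range of the correspondence.

\begin{thm}[Informal version of Theorem \ref{main}]
Give $G$ a bi-invariant Riemannian metric, and let $L$ denote the resulting
Lipschitz seminorms. For each dominant integral weight $\la\neq0$ there is a
$c>0$ such that, for all $n$ and $d$, every projection with $L\le c\sqrt n$ in
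either $M_d(\cA)$ or $M_d(\cB^{n\la})$ has a corresponding projection in the
other algebra, unique up to homotopy. The order $\sqrt n$ cannot be improved.
The module corresponding to a vector bundle is given by the Riemann--Roch
formula. Moreover, uniformly in $d>\dim_\bC X$,
\[
\lim_{n\to\infty}\sqrt n\ \mathrm{length}(\Pi^{n\la}_d)
=\Big(\sum_{\al}\frac2{\ip\la\al}\Big)^{1/2},
\]
where $\al$ runs over the roots with $\ip\la\al>0$.
\end{thm}

Existence, uniqueness and the identification of the modules are proved for all
the length functions allowed in \cite{R18}, and with constants that are uniform
over all highest weights.

The modules themselves have a history. Hawkins quantized equivariant bundles
over coadjoint orbits in \cite{H1}, and general bundles over compact K\"ahler
manifolds in \cite{H2}. The latter paper lifts idempotents through the
Toeplitz extension, and describes the modules by kernels of twisted Dolbeault
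operators; see also \cite{And}. These results concern a fixed bundle as
$n\to\infty$, and they do not involve quantum metrics. Our Section
\ref{secindex} is a uniform version of that spectral-gap method. Convergence of
the algebras for a different distance, which takes all matrix sizes into
account, was proved by Wu \cite{Wu}.

The new ingredients are Key Lemma \ref{key} and the analysis in Section
\ref{secsharp}. The first follows the plan of \cite{R04} of smoothing an
operator into finitely many isotypic components, and uses the inequalities of
Jackson and Bernstein to reach the optimal scale. The second uses the familiar
approximation of a large representation by a Fock space.

\section{The algebras, the bridges, and the symbols}

Let $G$ be a compact connected semisimple Lie group. Fix an invariant inner
product on its Lie algebra $\fg$, a maximal torus, and a system of positive
roots, with half-sum $\delta$. Write $|x|$ for the Riemannian distance from
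$x\in G$ to the identity. Let $\ell$ be a continuous conjugation-invariant
length function on $G$. We call $\ell(x)=|x|$ the \emph{Riemannian case}. Put
$w(t)=\sup\{\ell(x):|x|\le t\}$. Then $w(t)\to0$ as $t\to0$, and subdividing
geodesics gives
\begin{equation}\label{eqw}
w(t)\le(1+t/\tau)\,w(\tau)\qquad(t\ge0,\ \tau>0).
\end{equation}

\begin{notation}
Let $\la\ne0$ be a dominant integral weight. Set
\[
\la_\al=\ip\la\al,\qquad \Delta=\{\al>0:\la_\al>0\},\qquad
\kappa=\min_{\al\in\Delta}\la_\al .
\]
Let $(\cH^\la,U)$ be the irreducible representation of highest weight $\la$,
of dimension $N_\la$. Let $v=v_\la$ be a unit highest weight vector, $P$ the
projection onto $\bC v$, and $H$ the stabilizer of $P$. Let $X=G/H$, with base
point $o$, invariant probability measure $dx$, and quotient Riemannian distance
$\rho$. Put $\cA=C(X)$ and $\cB=\cB^\la=\cL(\cH^\la)$.
\end{notation}

The group $H$ is connected and depends only on $\Delta$, and $X$ has complex
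dimension $m=|\Delta|$. For $\al>0$ choose a root vector $E_\al\in\fg_\bC$ of
norm $1$, and put $F_\al=E_\al^*$. Then $[E_\al,F_\al]$ acts on vectors of
weight $\eta$ as $\ip\eta\al$. Inner products are linear in the first variable.

The group acts on $M_d(\cA)$ by translation, and on $M_d(\cB)$ by conjugation
by $I_d\otimes U$. We write both actions as $a\mapsto x\cdot a$, and set
\[
L(a)=\sup_{x\neq e}\|x\cdot a-a\|/\ell(x).
\]
These seminorms are $G$-invariant and Leibniz. We write $L_0$ for the seminorm
of the Riemannian case. Since $\ell(x^k)\le k\ell(x)$, and $\ell$ is bounded
below away from $e$, the function $\ell$ dominates a positive multiple of
$|\cdot|$. So $L$ is finite on smooth functions, and every vector bundle on $X$
is represented by a projection $p$ with $L(p)<\infty$.

The bridge $\Pi^\la_d$ consists of the algebra $\cD=C(X,M_d(\cB))$, which
contains $M_d(\cA)$ and $M_d(\cB)$, and the pivot $\om(xo)=U_xPU_x^*$. (We
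suppress tensor factors $I_d$.) Note that $\om$ commutes with $M_d(\cA)$. The
\emph{reach} $r$ is the Hausdorff distance between the sets $\{f\om\}$ and
$\{\om T\}$, where $f\in M_d(\cA)$ and $T\in M_d(\cB)$ run over the
self-adjoint elements with $L\le1$. The \emph{height} $h$ is the supremum, over
states of either algebra, of the distance to the restrictions of those states
of $\cD$ which equal $1$ at $\om$. Here distances between states are dual to
$L$. The \emph{length} is $l=\max\{r,h\}$.

\begin{defn}
For projections $p\in M_d(\cA)$ and $q\in M_d(\cB)$ set
\[
L_\Pi(p,q)=\max\{L(p),\,L(q),\,l^{-1}\|p\om-\om q\|\}.
\]
We say that $p$ and $q$ \emph{correspond} if $(h+l)L_\Pi(p,q)<1/2$.
\end{defn}

This is exactly the condition in theorem 12.1 of \cite{R18}. By theorem 5.7(a)
of \cite{R18}, two projections in one algebra that correspond to the same
projection in the other are joined by a path of projections.

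The Berezin symbol maps, applied entrywise to matrices, are
\[
\s(T)(x)=\tr(T\om(x)),\qquad \bs(f)=N_\la\int_X f(x)\om(x)\,dx .
\]
They are unital, completely positive and equivariant, so they increase neither
the norm nor $L$. We have $\om T\om=\s(T)\om$, and $\s$ is injective
\cite[section 3]{R04}. The Berezin transform $\beta=\s\bs$ is given, for
$y\in G$, by
\[
(\beta f)(yo)=\int_X f(yx)\,d\mu(x),\qquad d\mu(x)=N_\la\ip{\om(x)v}v\,dx ,
\]
and $\mu$ is a probability measure.

\begin{notation}
Define $\gamma,\gamma_0,b\geq0$ by
\begin{gather*}
\gamma^2=\int w(\rho(o,x))^2\,d\mu(x),\qquad
\gamma_0^2=\int\rho(o,x)^2\,d\mu(x),\\
b=\sup\{\|(1-P)TP\|:T=T^*\in M_d(\cB),\ L(T)\le1\}.
\end{gather*}
For self-adjoint $a$, let $\max a$ denote the top of its spectrum.
\end{notation}

The formula for $\beta$ gives, for every $f\in M_d(\cA)$,
\begin{equation}\label{eqbeta}
\|f-\beta f\|\le\gamma L(f),\qquad \|f-\beta f\|\le\gamma_0L_0(f).
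\end{equation}

\begin{lem}\label{lembridge}
For self-adjoint $f\in M_d(\cA)$ and $T\in M_d(\cB)$,
\[
\|f\om-\om\bs(f)\|\le\gamma L(f),\qquad\|\s(T)\om-\om T\|\le bL(T).
\]
Furthermore $b\le r\le\max\{b,\gamma\}$, and
\[
h\le\sup\{\max T-\max\s(T):T=T^*,\ L(T)\le1\}.
\]
\end{lem}

\begin{proof}
Fix $x\in X$ and put $g=f-f(x)$. By the Schwarz inequality for $\bs$,
\[
\|\om(x)\bs(g)\|^2\le\|\om(x)\bs(g^2)\om(x)\|=\|\beta(g^2)(x)\|
\le\gamma^2L(f)^2 .
\]
This is the first inequality. The second follows from
$\om T-\s(T)\om=\om T(1-\om)$ and the invariance of $L$. Together they give
$r\le\max\{b,\gamma\}$. Multiplying on the right by $1-\om$ shows that
$\|f\om-\om T\|\ge\|\om T(1-\om)\|$ for every $f$, so $r\ge b$.

Extend $\s$ to $\cD$ by $\s(F)(x)=\s(F(x))(x)$. If $\varphi$ is a state of
$M_d(\cA)$, then $\varphi\circ\s$ is a state of $\cD$ which extends $\varphi$
and equals $1$ at $\om$. So the states of $M_d(\cA)$ contribute nothing to $h$.
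A state $\psi$ of $M_d(\cB)$ contributes at most
$\inf_\varphi\sup_T(\psi(T)-\varphi(\s T))$. The set of $\varphi$'s is compact
and convex, so the minimax theorem lets us exchange the infimum and the
supremum. This gives the bound for $h$.
\end{proof}

\section{The core estimate}

Until Section \ref{secsharp}, the letters $C$ and $c$ denote positive constants
depending only on $G$ and its inner product. In particular they do not depend
on $\la$, $d$ or $\ell$. We put $\tau=\kappa^{-1/2}$, and note that $\tau\le C$.

Let $\nu$ be the sum of the fundamental weights belonging to the simple roots
in $\Delta$. We use the representations $\cH^\nu$ and $\cH^{\la+\nu}$ of the
universal cover of $G$. Their orbits are again $X$, and there are only finitely
many possibilities for $\nu$. By Schur's lemma,
\begin{equation}\label{eqcartan}
\int_X\om^\nu(x)\otimes\om^\la(x)\,dx=N_{\la+\nu}^{-1}\,P_{\la+\nu},
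\end{equation}
where $P_{\la+\nu}$ projects onto the copy of $\cH^{\la+\nu}$ generated by
$v_\nu\otimes v_\la$. Weyl's dimension formula gives
\begin{equation}\label{eqweyl}
\frac{N_\la}{N_{\la+\nu}}=\prod_{\al\in\Delta}
\Big(1-\frac{\nu_\al}{\ip{\la+\nu+\delta}\al}\Big)
\ge\max\{2^{-m},\,1-C/\kappa\}.
\end{equation}

\begin{lem}\label{lemgamma}
We have $\gamma_0\le C\tau$ and $\gamma\le Cw(\tau)$.
\end{lem}

\begin{proof}
The map $\om^\nu$ is a smooth embedding of $X$, so
\[
c\,\rho(o,x)^2\le\|\om^\nu(x)-\om^\nu(o)\|^2=1-\ip{\om^\nu(x)v_\nu}{v_\nu}.
\]
By \eqref{eqcartan} and \eqref{eqweyl}, the $\mu$-integral of the right side is
$1-N_\la/N_{\la+\nu}\le C/\kappa$. The bound for $\gamma$ then follows from
\eqref{eqw}.
\end{proof}

\begin{keylemma}\label{key}
For every $T\in M_d(\cB)$,
\[
\|T-\bs\s(T)\|\le Cw(\tau)L(T).
\]
\end{keylemma}

\begin{proof}
Fix a faithful finite-dimensional unitary representation $\pi$ of $G$. Define
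$\theta(x)\in[0,\pi]$ by $\cos\theta(x)=\mathrm{Re}\tr\pi(x)/\dim\pi$. Then
$c|x|\le\theta(x)\le C|x|$. Fix an integer $k$ with $2k>\dim G+1$. For an
integer $M\ge1$, let $\phi$ be the probability density on $G$ proportional to
the Jackson kernel
\[
\big(\sin(M\theta/2)/\sin(\theta/2)\big)^{2k}.
\]
This kernel is at most $C\min\{M,|x|^{-1}\}^{2k}$, and it is at least
$cM^{2k}$ where $|x|\le c/M$. Hence $\int|x|\phi(x)\,dx\le C/M$. It is also a
polynomial of degree $k(M-1)$ in $\cos\theta$. So there is a constant $C_1$
such that all weights of the representations occurring in $\phi$ have norm at
most $C_1(M-1)$.

Let $\cE$ be the sum of the isotypic components of $M_d(\cA)$ whose weights
obey this bound. It is finite-dimensional, and invariant under $G$ and $\beta$.
For $f\in\cE$ and a unit vector $Y\in\fg$, the function
$t\mapsto\exp(tY)\cdot f$ is a trigonometric sum with frequencies of modulus at
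most $C_1(M-1)$. Bernstein's inequality, applied after composing with linear
functionals, gives $L_0(f)\le C_1(M-1)\|f\|$.

Choose $M=1+\lfloor(2C_1\gamma_0)^{-1}\rfloor$, so that $M\geq c/\tau$. By
\eqref{eqbeta}, $1-\beta$ has norm at most $1/2$ on $\cE$. Thus $\beta$ has an
inverse on $\cE$ of norm at most $2$. The inverse is equivariant, so it
increases $L$ by at most a factor $2$.

Now put $T'=\int\phi(x)\,x\cdot T\,dx$. Then $L(T')\le L(T)$ and
$\s(T')\in\cE$, while \eqref{eqw} gives $\|T-T'\|\le Cw(\tau)L(T)$. Let
$f=\beta^{-1}\s(T')$. Since $\s$ is injective, $T'=\bs(f)$. Therefore
\[
\|T'-\bs\s(T')\|=\|\bs(f-\beta f)\|\le\gamma L(f)\le2\gamma L(T).
\]
Adding $2\|T-T'\|$ and using Lemma \ref{lemgamma} completes the proof.
\end{proof}

\begin{notation}\label{noteps}
Set $\e=C_0\,w(\kappa^{-1/2})$. Here $C_0$ depends only on $G$ and its inner
product, and is taken large enough for Propositions \ref{proplength} and
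\ref{propindex}.
\end{notation}

\begin{prop}\label{proplength}
The numbers $\gamma$, $b$ and $l$ are at most $\e$, and
$\|T-\bs\s(T)\|\le\e L(T)$ for all $T$. In the Riemannian case
$l\ge b\ge c\kappa^{-1/2}$.
\end{prop}

\begin{proof}
For self-adjoint $T$ and $f=\s(T)$ we have
$\max T-\max f\le\|T-\bs f\|$ and
\[
(1-P)TP=(1-P)(T-\bs f)P+(1-P)(\bs f-f(o))P .
\]
So the upper bounds follow from the three preceding lemmas.

For the lower bound we may take $d=1$, since $T$ can be replaced by
$I_d\otimes T$. The minimum defining $\kappa$ is attained at a simple root
$\al$. Let $f(x)=\ip{\om^\nu(x)F_\al v_\nu}{v_\nu}$ and $T=\bs(f)$, so that
$L(T)\le C$. The weight space of $\cH^{\la+\nu}$ for $\la+\nu-\al$ is spanned
by $F_\al v_\nu\otimes v_\la+v_\nu\otimes F_\al v_\la$, whose two terms have
squared norms $\nu_\al$ and $\la_\al$. By \eqref{eqcartan} and \eqref{eqweyl},
\[
\ip{Tv_\la}{F_\al v_\la}
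=\frac{N_\la}{N_{\la+\nu}}\,\frac{\nu_\al\la_\al}{\nu_\al+\la_\al}\ge c .
\]
Thus $\|(1-P)TP\|\ge c\kappa^{-1/2}$. Now pass to the real or the imaginary
part of $T$.
\end{proof}

\section{Projections for $\cA$ and for $\cB$}

Let $\chi$ be the characteristic function of $(1/2,\infty)$. We need a case of
the Davis--Kahan inequality \cite{DK}.

\begin{lem}\label{lemchi}
Let $a$ be a self-adjoint element of $M_d(\cA)$ or $M_d(\cB)$ with spectrum in
$[0,s]\cup[1-s,1]$, where $s<1/2$. Then $L(\chi(a))\le L(a)/(1-2s)$.
\end{lem}

\begin{proof}
Let $a'=x\cdot a$, $p=\chi(a)$, $p'=\chi(a')$ and $Z=p(1-p')$. Then
$aZ-Za'=p(a-a')(1-p')$, while $\|aZ\|\ge(1-s)\|Z\|$ and $\|Za'\|\le s\|Z\|$.
So $(1-2s)\|Z\|\le\|a-a'\|$. The same holds for $p'(1-p)$, and $\|p-p'\|$ is
the larger of the norms of these two products.
\end{proof}

\begin{notation}
For projections $p\in M_d(\cA)$ and $q\in M_d(\cB)$ set
\[
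Q(p)=\chi(\bs(p)),\qquad R(q)=\chi(\s(q)),
\]
whenever $1/2$ is not in the relevant spectrum.
\end{notation}

\begin{prop}\label{propproj}
Let $p\in M_d(\cA)$ be a projection with $t=\e L(p)<1/20$. Then $q=Q(p)$ is
defined, and
\[
\|q-\bs(p)\|\le4t,\qquad L(q)\le\frac{L(p)}{1-8t},\qquad\|p\om-\om q\|\le5t .
\]
Similarly, if $q\in M_d(\cB)$ is a projection with $t=\e L(q)<1/20$, then
$p=R(q)$ is defined, and
\[
\|p-\s(q)\|\le4t,\qquad L(p)\le\frac{L(q)}{1-8t},\qquad\|p\om-\om q\|\le5t .
\]
\end{prop}

\begin{proof}
Let $T=\bs(p)$ and $Z=(T-p)\om$. Then $0\le T\le1$, and $\|Z\|\le t$ by Lemma
\ref{lembridge}. From
\[
\om T(1-T)\om=-\om pZ+Z^*(1-T)\om
\]
we get $\|\s(T-T^2)\|\le2t$. The Leibniz inequality gives
$L(T-T^2)=L((T-\frac12)^2)\le L(p)$. Proposition \ref{proplength}, applied to
$T-T^2$, now yields $\|T-T^2\|\le3t$. Since $4t(1-4t)\ge3t$, the spectrum of
$T$ lies in $[0,4t]\cup[1-4t,1]$. The first three inequalities follow, using
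Lemma \ref{lemchi}.

In the other direction let $f=\s(q)$. Then
$(f-f^2)\om=\om q(1-\om)q\om$ has norm at most $t^2\le3t$, and
$\|f\om-\om q\|\le t$. We conclude in the same way.
\end{proof}

\section{Identifying the modules}\label{secindex}

A projection $q\in M_d(\cB)$ acts on $\bC^d\otimes\cH^\la$, and the right
$\cB$-module that it represents is $\cL(\cH^\la,\operatorname{ran}q)$. So we
must find the range of $Q(p)$.

Give $X$ the complex structure of the Borel--Weil--Bott theorem \cite{Bott}.
Thus if $W$ is an irreducible representation of $H$ whose highest weight $\eta$
is dominant for $G$, then the holomorphic sections of $G\times_HW$ form a copy
of $\cH^\eta$, and the higher cohomology vanishes. Let
$\cO_\la=G\times_H\bC v$ be the line bundle with fibres
$\operatorname{ran}\om(x)$. The map $\xi\mapsto N_\la^{1/2}\om(\cdot)\xi$ is a
unitary from $\cH^\la$ onto its space of holomorphic sections.

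Use the invariant K\"ahler metric given by the curvature of $\cO_\nu$. Let
$D=\bar\partial+\bar\partial^*$ act on $(0,*)$-forms with values in
$\bC^d\otimes\cO_\la$, and let $S$ be the projection onto its kernel. The
curvature of $\cO_\la$ is linear in $\la$, and is non-negative for dominant
weights, so it is at least $c\kappa$ times that of $\cO_\nu$. The anticanonical
bundle also has non-negative curvature. The Bochner--Kodaira--Nakano inequality
\cite[sections 1.4--1.5]{MM} therefore gives $D^2\ge c\kappa$ in positive
degrees. Since $\bar\partial$ carries the non-zero spectrum in degree $0$ into
degree $1$, there is a number $g\ge c\sqrt\kappa$ such that
\[
\ker D=\bC^d\otimes\cH^\la,\qquad |D|\ge g(1-S).
\]
For $f\in M_d(\cA)$ we have $SfS=\bs(f)$. If $f$ is smooth, then $[D,f]$ is
Clifford multiplication by $df$, so $\|[D,f]\|\le CL_0(f)$. In particular, as
in \cite{H2}, for self-adjoint $f$ we have
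\begin{equation}\label{eqhankel}
\|\bs(f^2)-\bs(f)^2\|=\|(1-S)fS\|^2\le CL_0(f)^2/\kappa .
\end{equation}
This extends to Lipschitz $f$ by smoothing.

\begin{prop}\label{propindex}
Let $p\in M_d(\cA)$ be a projection with $\e L(p)<1/20$, and let $E_p$ be its
range bundle. Then
\begin{equation}\label{eqRR}
\operatorname{rank}Q(p)
=\int_X\mathrm{ch}(E_p)\,\mathrm{ch}(\cO_\la)\,\mathrm{Td}(X).
\end{equation}
Suppose further that $p(xo)=V_xP_WV_x^*$, where $V$ is a unitary representation
of $G$ on $\bC^d$, and $P_W$ projects onto an irreducible $H$-subspace $W$ of
highest weight $\eta$, with $\la+\eta$ dominant. Then the range of $Q(p)$ is a
subrepresentation of $V\otimes U$ equivalent to $\cH^{\la+\eta}$.
\end{prop}

\begin{proof}
Put $t_0=w(\tau)L(p)<1/(20C_0)$. Choose a smooth central probability density
$\phi$ on $G$, supported where $|x|\le\tau$, with $\int|\nabla\phi|\le C/\tau$.
Let $f=\int\phi(x)\,x\cdot p\,dx$, so that $\|f-p\|\le t_0$. A derivative of
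$f$ is the integral of $x\cdot p-p$ against a derivative of $\phi$, so
$L_0(f)\le Ct_0/\tau$. By Lemma \ref{lemchi}, the smooth projection
$p'=\chi(f)$ satisfies $\|p'-p\|\le2t_0$ and $L_0(p')\le Ct_0\sqrt\kappa$. If
$C_0$ is large enough, then $t_0\le1/20$ and $\|[D,p']\|\le g/20$.

Let $D'=p'Dp'+(1-p')D(1-p')$. Then $\|D-D'\|=\|[D,p']\|\le g/20$. Let $S'$ be
the spectral projection of $D'$ for $(-g/2,g/2)$. Integrating the resolvent
identity over the circle $|z|=g/2$ gives $\|S-S'\|\le1/9$.

Both $S$ and $S'$ commute with the grading by parity of degree. The range of
$S$ is purely even, and so the range of $S'$ is too. The odd operator $D'$ must
then vanish on the range of $S'$. Thus the kernel of the twisted Dirac operator
$p'Dp'$ on $\operatorname{ran}p'$ is $\operatorname{ran}(p'S')$, and it is
purely even. By the Atiyah--Singer theorem \cite{AS}, its dimension is the
right side of \eqref{eqRR}. On the other hand,
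\[
\|p'S'-Q(p)\|\le2\|S-S'\|+\|p'-p\|+\|\bs(p)-Q(p)\|<1 .
\]
So $Q(p)$ maps $\operatorname{ran}(p'S')$ isomorphically onto
$\operatorname{ran}Q(p)$. This proves \eqref{eqRR}.

In the homogeneous case let $G$ act on $\bC^d$ by $V$. All the operators above
then commute with $G$; for $f$ this holds because $\phi$ is central. So
$\operatorname{ran}Q(p)$ is equivalent to the equivariant index of $p'Dp'$. The
range of $p'$ is equivariantly isomorphic to $G\times_HW$, and the index
depends only on the principal symbol. It is therefore the index of the
Dolbeault complex of $G\times_H(W\otimes\bC v)$, which is $\cH^{\la+\eta}$.
\end{proof}

Every irreducible representation of $H$ occurs in the restriction of some $V$,
so the second statement applies to all irreducible homogeneous bundles.

\section{The sharp constant}\label{secsharp}

In this section we are in the Riemannian case. We fix $\la$ and consider the
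weights $n\la$, marking their data by a subscript $n$. Constants may now depend
on $\la$, but not on $n$ or $d$. Set
\[
\Gamma=\Big(\sum_{\al\in\Delta}2/\la_\al\Big)^{1/2}.
\]
We will compare each of $\gamma_n$, $b_n$ and $h_n$ with $\Gamma/\sqrt n$.

For $z\in\bC^\Delta$ put
\[
Y(z)=\sum_{\al\in\Delta}\la_\al^{-1/2}(z_\al F_\al-\bar z_\al E_\al)\in\fg,
\qquad g_n(z)=\exp(Y(z)/\sqrt n).
\]
Let $d\mu_\infty=\pi^{-m}e^{-|z|^2}dz$. Since
$|Y(z)|^2=\sum2|z_\al|^2/\la_\al$, we have $\int|Y|^2d\mu_\infty=\Gamma^2$.

Realize $\cH^{n\la}$ inside $(\cH^\la)^{\otimes n}$, with $v_n=v^{\otimes n}$.
The density of $\mu_n$ is proportional to the $n$-th power of
$\ip{\om(x)v}v$. This function is less than $1$ for $x\ne o$, and equals
$1-|z|^2+O(|z|^3)$ at $x=\exp(Y(z))o$. So Laplace's method applies. The
$\mu_n$-mass outside a small fixed neighborhood of $o$ is exponentially small.
Inside it, in the coordinates $x=g_n(z)o$, the density of $\mu_n$ tends to that
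of $\mu_\infty$ and is dominated by $Ce^{-c|z|^2}$. Consequently
\begin{equation}\label{eqgamma}
\sqrt n\,\gamma_n\to\Gamma,
\end{equation}
and, as one sees after subtracting $f(o)$,
\begin{equation}\label{eqlaplace}
\sqrt n\,\Big\|\int f\,d\mu_n-\int f(g_n(z)o)\,d\mu_\infty(z)\Big\|\to0
\end{equation}
uniformly over all $d$ and all $f\in M_d(\cA)$ with $L(f)\le1$.

\begin{notation}
On $\cH^{n\la}$ let $a_\al=E_\al/\sqrt{n\la_\al}$ for $\al\in\Delta$. Let
$\cN\ge0$ be the operator which acts on vectors of weight $\eta$ as
$\ip{n\la-\eta}\la$. Let $\cF^n_K$ be its spectral subspace for $[0,K]$. Fix an
ordering of $\Delta$, and for a multi-index $I$ set
$e_I=(a^*)^Iv_n/\sqrt{I!}$.
\end{notation}

By the Poincar\'e--Birkhoff--Witt theorem, $\cF^n_K$ is spanned by the $e_I$
with $\sum I_\al\la_\al\le K$. This set of indices is finite and independent of
$n$. As $n\to\infty$,
\begin{equation}\label{eqfock}
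\ip{e_I}{e_J}\to\delta_{IJ},\qquad
\sum_{\al\in\Delta}\ip{a_\al e_I}{a_\al e_J}\to|I|\,\delta_{IJ}.
\end{equation}
This is the quantum central limit theorem \cite{GW}. Indeed, each $a_\al$ or
$a_\al^*$ is $n^{-1/2}$ times a sum over the tensor factors of an operator with
mean zero in $v$. In the expectation of a fixed word, therefore, only pairings
survive in the limit. The only non-zero pair expectations are
$\ip{a_\al a_\al^*v_n}{v_n}=1$, and these are the rules for annihilation and
creation operators in Fock space.

\begin{lem}\label{lemgap}
As $n\to\infty$ we have
$\sum_{\al\in\Delta}a_\al^*a_\al\ge(1-o(1))(1-P_n)$.
\end{lem}

\begin{proof}
The $E_\al$ with a given positive value of $\la_\al$ form an orthonormal basis
of an $H$-invariant subspace of $\fg_\bC$. So the operator on the left commutes
with $H$. It also kills $v_n$. If the lemma fails, there is a $\theta\in(0,1)$
such that, for infinitely many $n$, this operator has a unit eigenvector
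$\xi\perp v_n$ with eigenvalue at most $\theta$. We can take $\xi$ to be a
highest weight vector for $H$, say of weight $\eta$.

Then $E_\al\xi=0$ for positive $\al\notin\Delta$, so that for every $\al>0$
\[
-\ip\eta\al\le\|E_\al\xi\|^2\le\theta n\la_\al .
\]
In particular $\eta+\theta n\la$ is dominant. Now $n\la-\eta$ is a sum of
positive roots. Evaluating the Casimir operator on $\xi$, we obtain
\[
(1-\theta)n\ip{n\la-\eta}\la\le\ip{n\la-\eta}{n\la+\eta+2\delta}
=2\sum_{\al>0}\|E_\al\xi\|^2\le Cn .
\]
So $\xi\in\cF^n_K$ for a fixed $K$, and $\xi$ is a combination of the $e_I$ in
that space with $|I|\ge1$. For large $n$ this contradicts \eqref{eqfock}.
\end{proof}

\begin{prop}\label{propreach}
Uniformly in $d$ we have $\sqrt n\,b_n\le\Gamma+o(1)$. Uniformly in $d>m$ we
have $\sqrt n\,b_n\to\Gamma$.
\end{prop}

\begin{proof}
Let $L(T)\le1$. Splitting $E_\al$ into real and imaginary parts shows that
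$\|[E_\al,T]\|\le\sqrt2$. For a unit vector $u\in\bC^d$ put
$\xi=T(u\otimes v_n)$. Then $E_\al\xi=[E_\al,T](u\otimes v_n)$, so
$\sum\|a_\al\xi\|^2\le\Gamma^2/n$. Lemma \ref{lemgap} gives the upper bound.

For the lower bound it suffices to take $d=m+1$, since we can pad with zeros.
Near $o$ define a map $\zeta$ into $\bC^\Delta$ by
\[
\zeta_\al(xo)=\frac{\sqrt2}{\la_\al}\,\frac{\ip{F_\al v}{U_xv}}{\ip v{U_xv}} .
\]
At $x=\exp Y(z)$ this equals $(2/\la_\al)^{1/2}\bar z_\al+O(|z|^2)$. So the
differential of $\zeta$ at $o$ is an isometry. Let $s>0$. Compose $\zeta$ with
the $1$-Lipschitz map $z\mapsto z\min\{1,(2t/|z|-1)_+\}$, for a small $t$, and
extend by zero. This gives a map $\tilde\zeta$ on $X$, with Lipschitz constant
at most $1+s$, which agrees with $\zeta$ near $o$.

Near $o$ we have
\[
\tilde\zeta_\al(x)\,\om_n(x)v_n=\frac{\sqrt2}{n\la_\al}\,\om_n(x)F_\al v_n,
\]
and elsewhere both sides are exponentially small in $n$. Since $N_{n\la}$ grows
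polynomially, integration gives
\[
\bs(\tilde\zeta_\al)v_n=(2/n\la_\al)^{1/2}a_\al^*v_n+o(n^{-1/2}).
\]
Regard $\tilde\zeta$ as a column, and let
$T=\bs\left(\begin{smallmatrix}0&\tilde\zeta^*\\
\tilde\zeta&0\end{smallmatrix}\right)$. Then $L(T)\le1+s$. If $u$ is the first
basis vector, then $\sqrt n\,\|(1-P_n)T(u\otimes v_n)\|\to\Gamma$. Now let
$s\to0$.
\end{proof}

For the height we need two more lemmas. The first says that, near $v_n$, an
operator is controlled by its symbol.

\begin{lem}\label{lemmontel}
Let $Z_n\in M_{d_n}(\cB^{n\la})$ be a bounded sequence. Suppose that
$\|\s(Z_n)(x_n)\|\to0$ whenever $\rho(o,x_n)=O(n^{-1/2})$. Then
$\ip{Z_n\xi_n}{\xi_n}\to0$ for all unit vectors $\xi_n$ for which
$\ip{\cN\xi_n}{\xi_n}$ is bounded.
\end{lem}

\begin{proof}
The part of $\xi_n$ orthogonal to $\bC^{d_n}\otimes\cF^n_K$ has norm
$O(K^{-1/2})$. By \eqref{eqfock} it is thus enough to show that, for fixed $I$
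and $J$, the $M_{d_n}$-valued coefficient of $Z_n$ between $e_I$ and $e_J$
tends to $0$. Testing against unit vectors of $\bC^{d_n}$ reduces this to
$d_n=1$.

Let $u_n(z)=\prod_\al\exp(z_\al a_\al^*)v_n=\sum_Iz^Ie_I/\sqrt{I!}$. Then
$u_n(z)=u_1(z/\sqrt n)^{\otimes n}$, and $\|u_1(z)\|^2=1+O(|z|^2)$ near $0$. So
the $u_n$ are locally uniformly bounded. The orbits of the line $\bC v$ under
$G$ and under its complexification coincide. Hence, for fixed $z$, the vector
$u_n(z)$ lies in the range of $\om_n(x_n)$ for a point $x_n$ with
$\rho(o,x_n)=O(n^{-1/2})$.

The holomorphic functions $(z,z')\mapsto\ip{Z_nu_n(z)}{u_n(\bar z')}$ thus form
a normal family. Each limit vanishes where $z'=\bar z$, and so vanishes
identically. Therefore all their Taylor coefficients tend to $0$.
\end{proof}

The second lemma moves an arbitrary vector close to a coherent state at small
cost. It combines two ideas from physics: coherent states minimize the total
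variance of the generators \cite{DF}, and weak measurements of the generators
drive a state towards them \cite{SJ}.

\begin{lem}\label{lemlocal}
For every $s>0$ there is a $K$, independent of $n$ and $d$, with the following
property. If $T=T^*\in M_d(\cB^{n\la})$ and $L(T)\le1$, then there are $x\in G$
and a unit vector $\xi$ such that
\[
\ip{\cN\xi}\xi\le K,\qquad\ip{(x\cdot T)\xi}\xi\ge\max T-s/\sqrt n .
\]
\end{lem}

\begin{proof}
Let $X_1,\dots,X_J$ be an orthonormal basis of $i\fg$, acting on $\cH^{n\la}$.
Let $M\ge1$, and let $\phi$ be the square root of the centered Gaussian density
on $\bR$ with variance $M^2n$. For $y\in\bR^J$ put
\[
A_y=\phi(y_J-X_J)\cdots\phi(y_1-X_1).
\]
Computing in an eigenbasis of $X_j$ shows that, for any operator $Z$,
\begin{equation}\label{eqweak}
\int_\bR\phi(y-X_j)Z\phi(y-X_j)\,dy=\mathbb E\big(e^{itX_j}Ze^{-itX_j}\big),
\end{equation}
where $t$ is a centered Gaussian variable with variance $(4M^2n)^{-1}$. Hence
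$\int A_y^*A_y\,dy=1$, and
\[
\Big\|\int A_y^*TA_y\,dy-T\Big\|\le\frac J{2M\sqrt n}.
\]

We claim also that $\int A_y^*(X_j-y_j)^2A_y\,dy\le CM^2n$. By \eqref{eqweak},
integration over $y_{j+1},\dots,y_J$ replaces $(X_j-y_j)^2$ by the mean of
$(g\cdot X_j-y_j)^2$, for a random $g\in G$ with $\mathbb E|g|^2\le C/n$. Since
$\|g\cdot X_j-X_j\|\le Cn|g|$, this mean is at most $2(X_j-y_j)^2+Cn$.
Integration over the remaining variables gives $2M^2n+Cn$, which proves the
claim.

Let $\xi_0$ be a unit eigenvector of $T$ for $\max T$. Apply Markov's
inequality, for the probability measure $\|A_y\xi_0\|^2dy$, to the expectations
of the positive operators $\max T-T$ and $\sum(X_j-y_j)^2$ in the unit vector
$\xi=A_y\xi_0/\|A_y\xi_0\|$. We find a $y$ for which
\[
\ip{T\xi}\xi\ge\max T-\frac{3J}{2M\sqrt n},\qquad
\sum_j\|(X_j-y_j)\xi\|^2\le CM^2n .
\]
Choose $M\geq 3J/(2s)$.

Let $\eta$ be the linear functional on $i\fg$ with
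$\eta(X_j)=\ip{X_j\xi}\xi$. The Casimir operator $\sum X_j^2$ is a scalar no
smaller than $|n\la|^2$. Our bound on the variances therefore gives
$|n\la|^2-|\eta|^2\le CM^2n$. After translating $\xi$ and $T$ by a suitable
$x\in G$, we may assume that $\eta$ lies in the closed dominant chamber. It is
then an average of weights of $\cH^{n\la}$, so $\ip{n\la-\eta}\eta\ge0$.
Consequently
\[
n\ip{\cN\xi}\xi=\ip{n\la-\eta}{n\la}\le|n\la|^2-|\eta|^2\le CM^2n .\qedhere
\]
\end{proof}

\begin{prop}\label{propheight}
Uniformly in $d$ we have $\sqrt n\,h_n\le\Gamma+o(1)$.
\end{prop}

\begin{proof}
Take any sizes $d_n$ and any self-adjoint $T_n\in M_{d_n}(\cB^{n\la})$ with
$L(T_n)\le1$. Let $f_n=\s(T_n)$. By Lemma \ref{lembridge} it suffices to show
that $\limsup\sqrt n(\max T_n-\max f_n)\le\Gamma$. Let $s>0$. After translating
$T_n$, we may assume that Lemma \ref{lemlocal} holds for $T_n$ with $x=e$ and a
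vector $\xi_n$. Put
\[
T_n'=\int g_n(z)^{-1}\cdot T_n\,d\mu_\infty(z),\qquad
Z_n=\sqrt n\,(T_n'-\bs f_n).
\]
Then $\|T_n-T_n'\|\le n^{-1/2}\int|Y|\,d\mu_\infty\le\Gamma/\sqrt n$. So the
sequence $Z_n$ is bounded, by Key Lemma \ref{key}. For $y\in G$,
\[
\s(Z_n)(yo)=\sqrt n\,\Big(\int f_n(g_n(z)yo)\,d\mu_\infty(z)
-\int f_n(yx)\,d\mu_n(x)\Big).
\]
We have $\rho(gyo,ygo)\le C|g||y|$. So interchanging $g_n(z)$ and $y$ changes
this expression by at most $C|y|$. After the interchange it tends to $0$
uniformly in $y$, by \eqref{eqlaplace}. Lemma \ref{lemmontel} therefore gives
$\ip{Z_n\xi_n}{\xi_n}\to0$. Since $\bs f_n\le\max f_n$, we conclude that
\[
\max T_n-\frac s{\sqrt n}\le\ip{T_n\xi_n}{\xi_n}
\le\max f_n+\frac{\Gamma+o(1)}{\sqrt n}.
\]
As $s$ is arbitrary, the proof is complete.
\end{proof}

\section{The main theorem and its proof}

\begin{thm}\label{main}
Let $G$ be a compact connected semisimple Lie group, with an invariant inner
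product on its Lie algebra. There are constants $C_0,c_0>0$, depending only on
these data, such that the following holds. Let $\ell$ be a continuous
conjugation-invariant length function, let $\la\neq0$ be a dominant integral
weight, and let $d\ge1$. Set $\e=C_0w(\kappa^{-1/2})$.
\begin{enumerate}
\item[(a)] The length of $\Pi^\la_d$ is at most $\e$.
\item[(b)] Every projection $p\in M_d(\cA)$ with $\e L(p)<1/20$ corresponds to
$Q(p)$, and in fact
\[
(h+l)L_\Pi(p,Q(p))\le10\,\e L(p).
\]
Likewise, every projection $q\in M_d(\cB^\la)$ with $\e L(q)<1/20$ corresponds
to $R(q)$, with bound $10\,\e L(q)$. In both cases the corresponding projection
is unique up to a path of projections.
\item[(c)] For $p$ as in {\rm(b)}, the rank of $Q(p)$ is given by \eqref{eqRR}.
If $p$ is homogeneous as in Proposition \ref{propindex}, with fibre of highest
weight $\eta$ and $\la+\eta$ dominant, then $Q(p)$ represents the module
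$\cL(\cH^\la,\cH^{\la+\eta})$.
\end{enumerate}
In the Riemannian case, where $\e\le C_0\kappa^{-1/2}$, we also have:
\begin{enumerate}
\item[(d)] The length of $\Pi^\la_d$ is at least $c_0\kappa^{-1/2}$. No
projection with $L\ge\sqrt\kappa/(2c_0)$, in either algebra, corresponds to a
projection in the other.
\item[(e)] For fixed $\la$, and uniformly in $d>\dim_\bC X$,
\[
\lim_{n\to\infty}\sqrt n\ \mathrm{length}(\Pi^{n\la}_d)
=\Big(\sum_{\al\in\Delta}\frac2{\ip\la\al}\Big)^{1/2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is in Proposition \ref{proplength}. For (b), let $t$ be as in
Proposition \ref{propproj}. Since $h+l\le2l\le2\e$, in either direction we have
\[
(h+l)L_\Pi(p,q)\le\max\{2t/(1-8t),\ 10t\}=10t<1/2 .
\]
Uniqueness follows from theorem 5.7(a) of \cite{R18}. Part (c) is Proposition
\ref{propindex}. Part (d) follows from Proposition \ref{proplength}, because
$(h+l)L_\Pi(p,q)\ge l\max\{L(p),L(q)\}$. Finally, Lemma \ref{lembridge} gives
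$b_n\le l_n\le\max\{b_n,\gamma_n,h_n\}$. So (e) follows from \eqref{eqgamma}
and Propositions \ref{propreach} and \ref{propheight}.
\end{proof}

Replacing $\la$ by $n\la$ multiplies $\kappa$ by $n$, so that $\e\to0$. Thus
(b) and (c) apply to any given vector bundle for all large $n$. When
$d\le\dim_\bC X$, the proof of (e) shows that $\Gamma$ bounds the upper limit.
We have not determined the exact constant for these small $d$, nor the best
constant in the threshold in (b).

Theorem 12.1 of \cite{R18} states that $L_\Pi(p_k,p^n_k)$ tends to $0$. What
its proof shows, and needs, is that the product with $h+l$ does, since always
$L_\Pi(p,q)\ge L(p)$. We can now show that this lower bound is attained in the
limit.

\begin{cor}
In the Riemannian case, let $p\in M_d(\cA)$ be a Lipschitz projection, with
$d>\dim_\bC X$. Then $L_\Pi(p,Q_n(p))\to L(p)$ along the weights $n\la$.
\end{cor}

\begin{proof}
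By \eqref{eqhankel}, $\|Q_n(p)-\bs(p)\|=O(1/n)$. So
$\|p\om_n-\om_nQ_n(p)\|\le\gamma_nL(p)+O(1/n)$, and both $\sqrt n\gamma_n$ and
$\sqrt n\,l_n$ tend to $\Gamma$. Also $L(Q_n(p))\le(1+o(1))L(p)$, by
Proposition \ref{propproj}.
\end{proof}

\begin{exam}
Let $G=SU(2)$, with the Riemannian length function for which $X$ is the unit
sphere. The fundamental weight has $\la_\al=1/2$. So the length of $\Pi^n_d$ is
asymptotic to $2/\sqrt n$ for every $d\ge2$.

For $k\ne0$ let $p_k$ be the monopole projection of \cite{R18}. It is
homogeneous, with $V$ the representation on $\cH^{|k|}$ and $W$ its line of
weight $k$. Differentiating at $o$ gives $L(p_k)=\sqrt{|k|}/2$. For
$n\ge C|k|$, parts (b) and (c) apply. Since $\cH^{n+k}$ occurs just once in
$\cH^{|k|}\otimes\cH^n$, the projection $Q(p_k)$ is exactly the $p^n_k$ of
\cite{R18}. For $n\le c|k|$, part (d) shows that nothing corresponds to $p_k$.
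We thus recover Rieffel's theorem, and find that his $N_k$ has exact order
$|k|$.

The order $\sqrt n$ is also forced by \eqref{eqRR}, whatever definition of
correspondence is used. For $k=-n-2$ we have $L(p_k)=\sqrt{n+2}/2$, while the
Riemann--Roch number $n+k+1$ is negative.
\end{exam}

\section{Direct sums and homotopies}

The maps $Q$ and $R$ respect block direct sums, and
$L(p\oplus p')=\max\{L(p),L(p')\}$. Since $\e$ does not depend on $d$, Theorem
\ref{main}(b) applies to any finite direct sum as soon as it applies to each
summand. In particular we can adjoin any number of zero or identity blocks.
This removes the difficulty discussed in section 13 of \cite{R18}.

It remains to see in what sense $Q$ and $R$ are inverse to each other. Let
$\cP^s_\cA$ and $\cP^s_\cB$ be the spaces of projections with $L<s$ in
$M_d(\cA)$ and $M_d(\cB)$, with the norm topology.

\begin{prop}
Suppose that $t=\e s\le1/40$, and let $s'=s/(1-18t)$. Then
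$Q:\cP^s_\cA\to\cP^{s'}_\cB$ and $R:\cP^s_\cB\to\cP^{s'}_\cA$ are continuous.
The composite $RQ$ maps $\cP^s_\cA$ into $\cP^{s'}_\cA$, and it is homotopic
there to the inclusion. The same holds for $QR$ on $\cP^s_\cB$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{propproj} and the continuity
of the functional calculus. Let $p\in\cP^s_\cA$ and $q=Q(p)$. Then
$\|p-\s(q)\|\le\|p\om-\om q\|\le5t$. So the formula
\[
\chi\big((1-u)p+u\,\s(q)\big),\qquad0\le u\le1,
\]
defines a homotopy from $p$ to $RQ(p)$, jointly continuous in $u$ and $p$. By
Lemma \ref{lemchi}, along it $L<s/((1-8t)(1-10t))\le s'$.

If instead $q\in\cP^s_\cB$ and $p=R(q)$, then
$\|q-\bs(p)\|\le\|q-\bs\s(q)\|+\|\s(q)-p\|\le5t$, and the same argument
applies.
\end{proof}

In particular, the class of $R(q)$ in $K^0(X)$ is constant on the path
components of $\cP^s_\cB$, and $RQ(p)$ has the same class as $p$. So, although
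$K_0(\cB)=\mathbb Z$, the metric on the matrix algebra recovers the full
K-theory class of every bundle in this range.

\begin{thebibliography}{99}

\bibitem{And} A. Andersson, \emph{Quantization of Yang--Mills metrics on
holomorphic vector bundles}, arXiv:1903.05342.

\bibitem{AS} M. F. Atiyah and I. M. Singer, \emph{The index of elliptic
operators. I, III}, Ann. of Math. \textbf{87} (1968), 484--530, 546--604.

\bibitem{Bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math.
\textbf{66} (1957), 203--248.

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors by a
perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{DF} R. Delbourgo and J. R. Fox, \emph{Maximum weight vectors possess
minimal uncertainty}, J. Phys. A \textbf{10} (1977), L233--L235.

\bibitem{GW} N. Giri and W. von Waldenfels, \emph{An algebraic version of the
central limit theorem}, Z. Wahrsch. Verw. Gebiete \textbf{42} (1978), 129--134.

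\bibitem{H1} E. Hawkins, \emph{Quantization of equivariant vector bundles},
Comm. Math. Phys. \textbf{202} (1999), 517--546, arXiv:q-alg/9708030.

\bibitem{H2} E. Hawkins, \emph{Geometric quantization of vector bundles},
arXiv:math/9808116.

\bibitem{Lat} F. Latr\'emoli\`ere, \emph{The quantum Gromov--Hausdorff
propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411,
arXiv:1302.4058.

\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and
Bergman kernels}, Progr. Math., vol. 254, Birkh\"auser, 2007.

\bibitem{R04} M. A. Rieffel, \emph{Matrix algebras converge to the sphere for
quantum Gromov--Hausdorff distance}, Mem. Amer. Math. Soc. \textbf{168} (2004),
no. 796, 67--91, arXiv:math/0108005.

\bibitem{R10} M. A. Rieffel, \emph{Vector bundles and Gromov--Hausdorff
distance}, J. K-Theory \textbf{5} (2010), 39--103.

\bibitem{R16} M. A. Rieffel, \emph{Matricial bridges for ``Matrix algebras
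converge to the sphere''}, Contemp. Math., vol. 671, Amer. Math. Soc., 2016,
pp. 209--233.

\bibitem{R18} M. A. Rieffel, \emph{Vector bundles for ``Matrix algebras
converge to the sphere''}, J. Geom. Phys. \textbf{132} (2018), 181--204,
arXiv:1711.04054.

\bibitem{SJ} E. Shojaee, C. S. Jackson, C. A. Riofr\'io, A. Kalev and
I. H. Deutsch, \emph{Optimal pure-state qubit tomography via sequential weak
measurements}, Phys. Rev. Lett. \textbf{121} (2018), 130404.

\bibitem{Wu} W. Wu, \emph{Quantized Gromov--Hausdorff distance}, J. Funct.
Anal. \textbf{238} (2006), 58--98, arXiv:math/0503344.

\end{thebibliography}

\end{document}
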